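# Stable twist equivalence without filtrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodearl and Yakimov proved that their twist invariant is unchanged by polynomial extensions, filtered isomorphisms and filtration-preserving cocycle twists. We remove the filtration hypotheses, and strengthen the conclusion to a classification, for two classes of algebras: finitely generated connected graded algebras over an algebraically closed field, and CGL extensions. Within either class, any chain of abstract isomorphisms, twists for torsion-free gradings, and adjunctions or removals of variables can be replaced by one polynomial extension and one standard twist. We also compute the twist invariant of every CGL extension and prove a cancellation theorem for these algebras.

## 1. Introduction

All algebras are over a field $K$. Write $A^{[s]}=A[X_1,\dots,X_s]$.

A *grading* means a grading by a free abelian group $\Gamma$ of finite rank. For finitely generated algebras this covers all gradings by torsion-free abelian groups. Every 2-cocycle on $\Gamma$ is cohomologous to a bicharacter [AST, Proposition 1], so we twist only by bicharacters. The twist $A^c$ has product $a*b=c(\deg a,\deg b)ab$. It has the same GK dimension as $A$.

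Write $A\sim B$ if $A$ and $B$ are joined by a finite chain of algebra isomorphisms and twists. **Each twist may use a new grading, unrelated to the earlier ones.** Since $A\sim B$ implies $A[x]\sim B[x]$, allowing variables to be added and removed along the way gives the relation "$A^{[s]}\sim B^{[t]}$ for some $s,t$".

For algebras with specified gradings, write $A\simeq B$ if there are a bicharacter $c$ and an isomorphism $A^c\to B$ which is graded along an isomorphism of the grading groups. This is an equivalence relation.

For a $\Gamma$-graded semiprime right Goldie algebra, Goodearl and Yakimov [GY] define
$$\mathrm{AD}(A)=K^*\cap[\mathrm{GL}_1(\operatorname{Fract}A),\mathrm{GL}_1(\operatorname{Fract}A)],\qquad \mathrm{tw}_\Gamma(A)=\bigcap_c \mathrm{AD}(A^c).$$

We consider two classes of algebras, each with a *standard grading* by a group $\Gamma_A$.

* **(G)** $K$ is algebraically closed, and $A$ is a finitely generated connected $\mathbb N$-graded algebra, with generators in any positive degrees. Here $\Gamma_A$ is the character group of a maximal torus $H_A$ of $\operatorname{Aut}_{\rm gr}A$.
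* **(N)** $A$ is a CGL extension (quantum nilpotent algebra), not necessarily symmetric. Here $\Gamma_A$ is the character group of the torus $\mathcal H_{\max}(A)$. The notation is recalled in Section 4.

Put $\mathrm{tw}(A)=\mathrm{tw}_{\Gamma_A}(A)$. In class (G) this is the general twist invariant of [GY], by their Lemma 6.9.

### Previous results

* **Stability.** The main theorem of [GY], Theorem 8.2, gives $\mathrm{tw}_{\Gamma\times\mathbb Z}(A[x])=\mathrm{tw}_\Gamma(A)$ and $\mathrm{tw}(A[x])=\mathrm{tw}(A)$. With their Theorem 6.7, it obstructs *filtered* isomorphisms between twists of polynomial extensions, provided the twisting gradings *respect the filtrations*.
* **Ungraded isomorphisms.** Bell and Zhang [BZ] proved that isomorphic connected graded algebras finitely generated in degree one are graded isomorphic. They deduced cancellation within that class when $Z(A)\cap A_1=0$. Dramburg [D] extended both results to semisimple $A_0$, still assuming generation in degrees at most one. Hajra and Upmanyu [HU] prove cancellation for commutative positively graded complex domains with a unique singular point. These results do not involve twists.
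* **CGL extensions.** The formula $\mathrm{tw}(A)=\langle\lambda_k:\delta_k\neq0\rangle$ is known for symmetric CGL extensions. The known general formula has additional generators [GY, Theorem 5.6]. Unipotent automorphisms are known to fix the core of a symmetric saturated CGL extension [GY3]. Using this, Jin [J] determined the automorphism group of multiparameter quantum matrices when the parameters generate a torsion-free group. Cancellation is known for particular families; see for example [T].

### New results

**Theorem A.** *Let $A,B$ both belong to (G), or both to (N). Let $s\ge t$, and grade $A^{[s-t]}$ by $\Gamma_A\times\mathbb Z^{s-t}$. Then*
$$A^{[s]}\sim B^{[t]}\iff A^{[s-t]}\simeq B .$$
*In particular, $A^{[s]}\sim B^{[t]}$ implies $\mathrm{tw}(A)=\mathrm{tw}(B)$ whenever these are defined. In class (G), moreover, $A^{[s]}\cong B^{[t]}$ implies $A^{[s-t]}\cong B$.*

Thus the whole standard twist class survives, not only the group $\mathrm{tw}$. The implication $\Leftarrow$ is clear, and the statement about $\mathrm{tw}$ follows from $\Rightarrow$ and [GY, Theorem 8.2(a)].

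**Theorem B.** *For every CGL extension $A$,*
$$\mathrm{tw}(A)=\langle\lambda_k:\delta_k\ne0\rangle .$$
*This group is the smallest of the groups $\mathrm{AD}(R)$, where $R$ ranges over all algebras with $R^{[t]}\sim A^{[s]}$ for some $s,t$.*

Say that a generator $x_i$ of a CGL extension *splits off* if $A=A'[x_i;\sigma]$, where $A'$ is generated by the other generators and $\sigma$ rescales them.

**Theorem C.** *Let $A$ be a CGL extension.*

1. *Suppose that no generator splits off, and let $R$ be any algebra. If $A^{[s]}\sim R^{[s]}$, then $R$ is isomorphic to a twist of $A$ for its standard grading. Every isomorphism $A^{[s]}\to R^{[s]}$ maps $A$ onto $R$. In particular, $A$ is strongly cancellative.*
2. *Every generator that does not split off is homogeneous for every grading of $A^{[s]}$. If a coarsening of the standard grading makes $A$ connected graded, then every unipotent automorphism fixes these generators.*

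Here $\phi$ is *unipotent* if $\phi(a)-a\in A_{>n}$ for all $a\in A_n$. No symmetry, saturation or characteristic hypothesis is needed.

**Corollary D.**

1. *For quantized Weyl algebras in which no $q_i$ or $q_i'$ is a root of unity,*
$$(A_n^{\mathbf q,\mathbf p})^{[s]}\sim(A_{n'}^{\mathbf q',\mathbf p'})^{[t]}\iff n=n',\ s=t,\ \text{and } q_i'\in\{q_i,q_i^{-1}\}\text{ for all }i.$$
2. *Let $n\ge2$ and let $\lambda$ be a non-root of unity. For every $\mathbf p$, the algebra $\mathcal O_{\lambda,\mathbf p}(M_n(K))$ is strongly cancellative, and all its automorphisms are graded.*

For example, part 1 separates $\mathbf q=(q,q^2)$ from $(q^2,q)$, although their twist invariants agree. Unlike the filtered statement in [GY, Example 8.4], it does not cover roots of unity. Part 2, together with Jin's list of graded automorphisms [J, Theorem 1.1], gives the full automorphism group without the torsion-free hypothesis.

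### Limits of the statements

*Theorem A fails for general filtered algebras.* For $q\ne\pm1$, every automorphism of the quantum plane $K_q[x,y]$ is diagonal [AC]. The usual filtration gives $\mathrm{tw}=1$. The filtration by powers of $\operatorname{span}(1,x,y,x^2+x^3)$ has a maximal torus of rank one, and so gives $\mathrm{tw}=\mathrm{AD}=\langle q\rangle$.

*Grading groups must be torsion-free.* The algebra $\mathbb C[x,y,z]/(x^4+y^4+z^4)$ has $\Gamma_A=\mathbb Z$, so its standard twists are commutative. A $(\mathbb Z/2)^2$-twist makes $x$ and $y$ anticommute.

*Theorem C(1) needs a hypothesis on $A$.* Polynomial rings are CGL extensions and need not be cancellative [Gu].

## 2. Connected graded algebras

In this section $K$ is algebraically closed. An abstract isomorphism can move the augmentation ideal, and a later twist can destroy it. We therefore count all ideals of codimension one with an Euler characteristic.

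Let $\mathrm{Eu}$ be the compactly supported $\ell$-adic Euler characteristic of constructible sets. It is additive and multiplicative, with $\mathrm{Eu}(\mathrm{pt})=1$ and $\mathrm{Eu}(K^*)=0$. For a finitely generated algebra $A$, let $\mathcal X(A)$ be the affine variety of algebra homomorphisms $x:A\to K$, and put $\mathfrak m_x=\ker x$.

The first lemma is classical; compare [BB].

**Lemma 2.1.** *Let $H$ be the torus acting on $A$ through a grading. If $W\subseteq\mathcal X(A)$ is constructible and $H$-stable, then $\mathrm{Eu}(W)=\mathrm{Eu}(W^H)$.*

*Proof.* Homogeneous generators embed $\mathcal X(A)$ in $K^m$, with $H$ acting diagonally. On each coordinate stratum $(K^*)^J$, the group $H$ acts by translations through a subtorus $S$, which is a direct factor. So $W\cap(K^*)^J\cong S\times W'$ for some constructible $W'$. This has Euler characteristic zero unless $S$ is trivial. ∎

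**Lemma 2.2.** *Let $R$ be a finite-dimensional algebra, graded by the character group of a maximal torus $H\subseteq\operatorname{Aut}R$. Then $H$ is a maximal torus of $\operatorname{Aut}R^c$ for each bicharacter $c$. Every $R'\sim R$ is isomorphic to one of these $R^c$.*

*Proof.* A larger torus corresponds to a refinement of the grading. A vector space grading that refines the given one is an algebra grading of $R$ if and only if it is one of $R^c$. This proves the first claim.

By conjugacy of maximal tori, every grading of $R^c$ is conjugate to a coarsening of the given grading. So every twist of $R^c$ is isomorphic to some $R^{cc'}$. Now induct on the length of the chain. ∎

For $A$ in (G), put $A_{\langle n\rangle}=A/A_+^n$.

**Proposition 2.3.** *If $A,B$ are in (G) and $A\sim B$, then $A_{\langle n\rangle}\sim B_{\langle n\rangle}$ for all $n\geq 1$.*

*Proof.* Fix $n$ and put $R=B_{\langle n\rangle}$. For any finitely generated algebra $P=K\langle u_1,\dots,u_m\rangle/J$, define
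$$W(P)=\{x\in\mathcal X(P):P/\mathfrak m_x^n\sim R\}.$$

*The set $W(P)$ is constructible.* The algebra $P/\mathfrak m_x^n$ is the quotient of $K\langle u\rangle/(u)^n$ by the span of the elements $f(x+u)$, $f\in J$. These vary polynomially with $x$, so $\dim P/\mathfrak m_x^n$ is a constructible function of $x$.

By Lemma 2.2, $x\in W(P)$ if and only if this dimension equals $\dim R$ and there exist $c$ and $r_1,\dots,r_m\in\operatorname{rad}R$ such that $u_i\mapsto x(u_i)+r_i$ defines a surjection $P\to R^c$. The bicharacters $c$ form a variety, so Chevalley's theorem applies.

*The number $\mathrm{Eu}(W(P))$ is invariant under $\sim$.* Invariance under isomorphisms is clear. Consider any grading of $P$, with torus $H$, and a twist $P^c$. The $H$-fixed points of $\mathcal X(P)$ are the homomorphisms that kill all components of nonzero degree. They are the same linear maps for $P$ and for $P^c$.

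For such a point $x$, the subspace $\mathfrak m_x^n$ is the same in both algebras, and $P^c/\mathfrak m_x^n=(P/\mathfrak m_x^n)^c$. Hence $W(P)^H=W(P^c)^H$, as subsets of the affine space given by a common set of homogeneous generators. Lemma 2.1 gives the invariance.

For a connected graded algebra, the augmentation is the only fixed point of the grading torus. So $\mathrm{Eu}(W(B))=1$. Hence $\mathrm{Eu}(W(A))=1$, and the augmentation of $A$ lies in $W(A)$. ∎

**Proposition 2.4.** *If $A,B$ are in (G) and $A\sim B$, then $A\simeq B$.*

*Proof.* Let $V=A_1\oplus\dots\oplus A_d$ generate $A$. For $n>d$, the groups $\operatorname{Aut}_{\rm gr}A_{\langle n\rangle}$ form a descending chain of closed subgroups of $\mathrm{GL}(V)$, with intersection $\operatorname{Aut}_{\rm gr}A$. So they equal $\operatorname{Aut}_{\rm gr}A$ for large $n$.

The torus of the $\mathbb N$-grading is central in this group, so it lies in $H_A$. Any torus of $\operatorname{Aut}A_{\langle n\rangle}$ containing $H_A$ therefore consists of graded automorphisms. Thus $H_A$ is a maximal torus of $\operatorname{Aut}A_{\langle n\rangle}$ for large $n$. The same holds for $B$.

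By Proposition 2.3, Lemma 2.2 and conjugacy of maximal tori, for each large $n$ there is an isomorphism $A_{\langle n\rangle}^{c_n}\to B_{\langle n\rangle}$ graded along an isomorphism $\theta_n:\Gamma_A\to\Gamma_B$. The finitely many weights of $A_+/A_+^2$ generate $\Gamma_A$, and $\theta_n$ sends them to weights of $B_+/B_+^2$. So one isomorphism $\theta$ occurs for infinitely many $n$.

Choose $\Gamma_A$-homogeneous elements $a_1,\dots,a_m$ lifting a basis of $A_+/A_+^2$. Let $Y$ be the set of tuples $(c,b_1,\dots,b_m)$ such that $b_i\in B_{\theta(\deg a_i)}$ and the $b_i$ lift a basis of $B_+/B_+^2$. This is a variety, since the components of $B$ are finite-dimensional.

Let $Y_n\subseteq Y$ be the set where $a_i\mapsto b_i$ defines a homomorphism $A^c\to B_{\langle n\rangle}$. The relations of $A^c$ are those of $A$, with each word rescaled by a Laurent monomial in the values of $c$. Hence $Y_n$ is closed. The $Y_n$ are nonempty and descending, so they have a common point.

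This point defines a surjection $A^c\to B$, graded along $\theta$. Since $\dim A_{\langle n\rangle}=\dim B_{\langle n\rangle}$ for all $n$, its kernel lies in $\bigcap_n A_+^n=0$. ∎

Give $x$ degree one. The standard grading of $A[x]$ is then the one by $\Gamma_A\times\mathbb Z$. Indeed, a torus containing $H_A\times K^*$ preserves its weight spaces, hence preserves both $A$ and $Kx$ (compare [GY, Proposition 8.1]).

**Lemma 2.5.** *If $A,B$ are in (G) and $A[x]\simeq B[y]$, then $A\sim B$.*

*Proof.* Identify $P=A[x]^c=B[y]$. The degrees in $x$ and in $y$ are both coarsenings of the common grading. If $Kx=Ky$, then $A^c\cong P/Px\cong B$.

Suppose $Kx\ne Ky$. A homogeneous element of positive $y$-degree lies in $Ky$ or in $P_+^2$. So $x$ has $y$-degree zero. Likewise $y$ has $x$-degree zero. Let $E\subseteq P$ be the subalgebra on which both degrees vanish. Then
$$A^c=E[y],\qquad B=\bigoplus_{i\ge0}Ex^i.$$
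For homogeneous $a\in E$ we have $xa=\psi(\deg a)\,ax$, where $\psi$ is a character. Thus $B$ is the twist of the polynomial ring $E[x]\cong A^c$ by the bicharacter $((\gamma,i),(\gamma',i'))\mapsto\psi(\gamma')^i$. ∎

**Proof of Theorem A for (G).** Apply Proposition 2.4 and Lemma 2.5 alternately to cancel $t$ variables. Then apply Proposition 2.4 once more.

For the last assertion, run the same proofs with $\sim$ replaced by $\cong$ and every bicharacter equal to $1$. In Lemma 2.5 one then has $\psi=1$. ∎

## 3. Elements that have degree zero in every grading

The preceding argument does not apply to quantized Weyl algebras, which have no torus-fixed homomorphism to $K$. For class (N) we introduce a structure that survives every twist. The use of leading terms is inspired by Yakimov's rigidity theorem for quantum tori [Y], but we do not use that theorem.

A *graded division algebra* is an algebra $Q=\bigoplus_{\mu\in\Lambda}Q_\mu$ whose nonzero homogeneous elements are units. We always shrink $\Lambda$ so that all $Q_\mu\neq0$. Such an algebra is a noetherian domain, and its units are homogeneous.

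A total order on the group $\Lambda$ gives a top degree $v(a)$ and a leading term $\mathrm{lt}(a)$ for $a\ne0$. Both extend to group homomorphisms on $(\operatorname{Fract}Q)^*$. If a finite sum in $\operatorname{Fract}Q$ is zero, then so is the sum of the leading terms of its summands of maximal degree.

**Definition.** A *chart* of an algebra $B$ is a graded division algebra $Q\supseteq B$ such that:

* **(C1)** $Q_0$ is finite-dimensional over the field $Q_0\cap Z(Q)$.
* **(C2)** For each $a\in Q$ there is a nonzero $s\in B$, homogeneous in $Q$, with $as\in B$.

The subalgebra $B$ need not be graded. Multiplying denominators successively gives (C2) for any finite set of elements at once. It also follows that $B$ is a right Ore domain with $\operatorname{Fract}B=\operatorname{Fract}Q$.

Condition (C1) has the following consequence.

> $(*)$ Let $a\in Q_0$ and $b\in Q_\mu$ be nonzero. If $ab=\zeta ba$ with $\zeta\in Q_0\cap Z(Q)$, then $\zeta$ is a root of unity.

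Indeed, conjugation by $b$ on the finite-dimensional space $Q_0$ has every power of $\zeta$ as an eigenvalue.

**Definition.** A *wall* of the chart is a nonzero homogeneous $z\in Q$ for which there are a non-root of unity $q\in K^*$ and a homomorphism $\ell:\Lambda\to\mathbb Z$ satisfying the conditions below. Here $\mathrm{pr}$ is the projection of $Q$ onto $\bigoplus_{\ell(\mu)=1}Q_\mu$.

* **(W1)** $za=q^{\ell(\mu)}az$ for all $a\in Q_\mu$.
* **(W2)** $\mathrm{pr}(B)\subseteq(1+z)Q$, and $(1+z)u\in\mathrm{pr}(B)$ for some nonzero homogeneous $u$ with $\ell(\deg u)=1$.

By $(*)$, a wall has nonzero $\Lambda$-degree. So $1+z$ is not a unit of $Q$.

Call a graded division algebra *reduced* if it satisfies (C1) and $Z(Q)\subseteq Q_0$.

**Lemma 3.1.** *A chart can be replaced by a reduced chart in which its walls remain walls.*

*Proof.* The centre $Z$ of $Q$ is graded, and its support is a subgroup of $\Lambda$. Let $\Lambda_0$ be the saturation of this subgroup. By (C1), $\bigoplus_{\mu\in\Lambda_0}Q_\mu$ is a finite $Z$-module.

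Grade $\widehat Q=Q\otimes_Z\operatorname{Fract}Z$ by $\Lambda/\Lambda_0$. Its centre is $\operatorname{Fract}Z$. Its degree-zero part is a finite-dimensional domain over that field, hence a division ring. So $\widehat Q$ is a reduced graded division algebra.

For an element $a\zeta^{-1}$ with $a\in Q$ and $\zeta\in Z$, choose a homogeneous $s\ne 0$ with $as,\zeta s\in B$. Then $\zeta s$ is a denominator as in (C2). For a wall, (W1) forces $\ell$ to vanish on the support of $Z$, hence on $\Lambda_0$. So (W1) and (W2) persist. ∎

**Lemma 3.2.** *Let $Q$ be reduced, with centre $Z$, and fix an order on $\Lambda$. Then $Z$ is the centre of $\operatorname{Fract}Q$. For every ring automorphism $g$ of $\operatorname{Fract}Q$ there is an injective homomorphism $\varphi:\Lambda\to\Lambda$ such that*
$$v(g(a))=\max\{\varphi(\mu):a_\mu\ne0\}\qquad(0\ne a\in Q).$$

*Proof.* If $\zeta\neq0$ is central in $\operatorname{Fract}Q$, then $\mathrm{lt}(\zeta)\in Z$, so $v(\zeta)=0$. If $\zeta-\mathrm{lt}(\zeta)$ were nonzero, it would be central of negative degree. Hence $\zeta\in Z$.

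It follows that $g(Z)=Z$. Elements of $g(Q_0^*)$ are algebraic over $Z$, so $v$ vanishes on them. Therefore $\varphi(\mu)=v(g(a))$, for $0\ne a\in Q_\mu$, is a well-defined homomorphism. The formula follows once $\varphi$ is injective.

Conjugation gives an action of $\Lambda$ on the field $E=Z(Q_0)$, with fixed field $Z$. Since $[E:Z]<\infty$, the kernel $\Lambda_1$ of this action has finite index. It suffices to prove $\varphi(\mu)\ne0$ for $0\neq\mu\in\Lambda_1$.

By Skolem–Noether, some nonzero $a\in Q_\mu$ centralizes $Q_0$. For $0\neq b\in Q_\nu$ we then have $bab^{-1}=f(\nu)a$, where $f(\nu)\in E^*$ depends only on $\nu$, and
$$f(\nu+\nu')=\nu(f(\nu'))\,f(\nu).$$
Interchanging $\nu$ and $\nu'$ shows that $f$ restricts to a homomorphism $\Lambda_1\to Z^*$.

Suppose all values of this restriction are roots of unity. Then some positive power $a^k$ has only finitely many conjugates by homogeneous elements. These conjugates lie in $Ea^k$, so they commute with each other. Their product is central of nonzero degree, a contradiction.

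Hence $ab=\zeta ba$ for some homogeneous $b\ne0$ and some non-root of unity $\zeta\in Z$. Applying $g$ and taking leading terms gives
$$\mathrm{lt}(ga)\,\mathrm{lt}(gb)=g(\zeta)\,\mathrm{lt}(gb)\,\mathrm{lt}(ga).$$
By $(*)$, $\mathrm{lt}(ga)\notin Q_0$. That is, $\varphi(\mu)\ne0$. ∎

Now let $B$ carry an arbitrary $\Gamma$-grading. We write $b_{(\gamma)}$ for $\Gamma$-components and $b_\mu$ for $\Lambda$-components.

**Lemma 3.3.** *Let $Q$ be a reduced chart of $B$. If $b\in B\cap Q_\mu$, then $b_{(\gamma)}\in Q_\mu$ for all $\gamma$.*

*Proof.* Treating one coordinate of $\Gamma$ at a time, we may assume $\Gamma=\mathbb Z$. Let $t$ be a central indeterminate of $\Lambda$-degree zero. Then $Q\otimes_ZZ(t)$ is a reduced graded division algebra, and its quotient ring is $\operatorname{Fract}B[t^{\pm1}]$.

Let $g$ be the automorphism of this quotient ring that fixes $t$ and multiplies $B_{(n)}$ by $t^n$. Put $w=v\circ g$. For $a_n\in Q$, the $\Lambda$-support of $\sum a_nt^n$ is the union of the supports of the $a_n$. So Lemma 3.2 gives $w(\sum a_nt^n)=\max_n w(a_n)$, where zero terms are omitted. Therefore
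$$v(b)=w\Big(\sum_n b_{(n)}t^{-n}\Big)=\max_n w(b_{(n)})=\max_n v(b_{(n)}t^n)=\max_n v(b_{(n)}).$$
Thus every $\Lambda$-degree occurring in $b_{(n)}$ is at most $\mu$. The opposite order shows that it is also at least $\mu$. ∎

In a $\Gamma$-graded right Ore domain $B$, the nonzero homogeneous elements form a right Ore set, as one sees by taking leading terms. The localization $\widetilde B$ is a graded division algebra, and $\widetilde B^c$ is the corresponding localization of $B^c$. In particular, $\widetilde B_{(0)}$ is a subring of both $\operatorname{Fract}B$ and $\operatorname{Fract}B^c$.

**Proposition 3.4.** *Suppose $B$ has a chart with walls $z_1,\dots,z_r$. For every grading of $B$, all $z_i$ lie in $\widetilde B_{(0)}$. Every twist $B^c$ has a chart in which the same elements $z_i$ are walls.*

*Proof.* By Lemma 3.1, assume that the chart $Q$ is reduced, with centre $Z$. Put
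$$Q'=\bigoplus_{\mu,\gamma}\big(Q_\mu\cap\widetilde B_{(\gamma)}\big).$$
This is a graded division algebra, graded by a subgroup of $\Lambda\times\Gamma$.

*Step 1: $B\subseteq Q'$.* Let $b\in B_{(\gamma)}$. Choose $0\ne s\in B\cap Q_\nu$ with $b_\mu s\in B$ for all $\mu$, and choose $\delta$ with $s_{(\delta)}\neq0$. Then
$$\sum_\mu b_\mu s_{(\delta)}=(bs)_{(\gamma+\delta)}=\sum_\mu(b_\mu s)_{(\gamma+\delta)}.$$
By Lemma 3.3, the terms indexed by $\mu$ on both sides lie in $Q_{\mu+\nu}$, so they are equal. Hence $b_\mu\in\widetilde B_{(\gamma)}$.

*Step 2: (C2) holds for $Q'$.* For homogeneous $a\in Q'$, take a denominator $s$ from the chart $Q$ and replace it by a nonzero $\Gamma$-component. This component is homogeneous in $Q'$ by Lemma 3.3. Its product with $a$ is a $\Gamma$-component of $as$, so it lies in $B$. For sums, multiply denominators successively.

*Step 3: (C1) holds for $Q'$.* Let $Z'=Z\cap\widetilde B_{(0)}$. Suppose $\sum\zeta_ia_i=0$ with nonzero $\zeta_i\in Z$ and nonzero $a_i\in Q'_0$. Take leading terms for an order on $\Gamma$. The leading terms of the $\zeta_i$ are central in $\operatorname{Fract}B$, so they lie in $Z$. Keeping those of maximal degree and dividing by one of them gives a nontrivial relation over $Z'$. Thus $\dim_{Z'}Q'_0\le\dim_ZQ_0<\infty$.

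*Step 4: walls.* Let $z$ be a wall, with $u$ as in (W2). By Step 1, $\mathrm{pr}(B)$ is a $\Gamma$-graded subspace of $Q'$. The elements $u$ and $zu$ are the two $\Lambda$-components of $(1+z)u$, so both lie in $Q'$. Choose $\gamma$ with $u_{(\gamma)}\ne0$. Then
$$u_{(\gamma)}+(zu)_{(\gamma)}\in\mathrm{pr}(B)\subseteq(1+z)Q.$$
Subtracting $(1+z)u_{(\gamma)}$ shows that the $\Lambda$-homogeneous element $(zu)_{(\gamma)}-zu_{(\gamma)}$ lies in the proper right ideal $(1+z)Q$. It is therefore zero, and
$$z=(zu)_{(\gamma)}\,u_{(\gamma)}^{-1}\in\widetilde B_{(0)}.$$
We also obtain $(1+z)u_{(\gamma)}\in\mathrm{pr}(B)$.

Next, $(1+z)Q\cap Q'=(1+z)Q'$. To see this, order $\Lambda$ so that $\deg z>0$. Then $a$ and $(1+z)a$ have the same lowest component, and one inducts on the number of components of $a$. So $z$ is a wall of $Q'$.

*Step 5: twisting.* The twist $(Q')^c$ is a graded division algebra containing $B^c$, and (C2) persists. Multiplication by elements of $\Gamma$-degree zero is unchanged. So (C1), (W1) and (W2) persist as well. ∎

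## 4. The walls of a CGL extension

A *CGL extension* is an iterated Ore extension
$$A=K[x_1][x_2;\sigma_2,\delta_2]\cdots[x_N;\sigma_N,\delta_N]$$
with a rational torus action satisfying three conditions. Each $x_k$ is an eigenvector. Each $\delta_k$ is locally nilpotent. For each $k$ there is a torus element $h_k$ that acts as $\sigma_k$ on $A_{k-1}=K\langle x_1,\dots,x_{k-1}\rangle$ and scales $x_k$ by a non-root of unity $\lambda_k$.

We use the largest such torus, $\mathcal H_{\max}(A)$, and put $\mathcal N=\{k:\delta_k\ne0\}$. We need the following facts from [GY2, Theorems 4.3 and 4.6, and §5]. They are recalled in [GY, §5].

* The degrees of the $x_i$ with $i\notin\mathcal N$ form a basis of $\Gamma_A$.
* There are an injective map $p:\mathcal N\to[1,N]$ with $p(k)<k$, and homogeneous elements
$$y_k=x_k\quad(k\notin\mathcal N),\qquad y_k=y_{p(k)}x_k-d_k\quad(k\in\mathcal N,\ d_k\in A_{k-1}).$$
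* Each $y_k$ is normal in $A_k$, and $A_k/y_kA_k$ is a domain.
* The $y_k$ generate a quantum affine space, whose quantum torus $T$ contains $A$.

Grade $T$ by $M=\mathbb Z^N$, with $\deg y_i=\varepsilon_i$. Then $T$ is a chart of $A$. Write $y^ay^b=\chi(a,b)y^by^a$. Let $\pi:M\to\Gamma_A$ be the standard degree map and let $L=\ker\pi$.

Put $M_i=\sum_{l\le i}\mathbb Z\varepsilon_l$. Put $f_i=\varepsilon_i-\varepsilon_{p(i)}$ for $i\in\mathcal N$, and $f_i=\varepsilon_i$ otherwise. Then $\pi(f_i)=\deg x_i$.

For $l<i$, compare the coefficients of $x_i$ in $y_iy_l=\chi(\varepsilon_i,\varepsilon_l)y_ly_i$. This shows that, for $a\in M_{i-1}$, the scalar $\chi(f_i,a)$ is the eigenvalue of $h_i$ on $y^a$. Writing $b=nf_i+a$, we obtain
$$\chi(f_i,b)=\lambda_i^{-n}\quad\text{if } b\in L\cap M_i\text{ has }\varepsilon_i\text{-coordinate }n.\tag{1}$$

**Lemma 4.1.** *Let $B=A^{[s]}$, $b\in B$ and $i\ne j$. If $y_ib\in y_jB$, then $b\in y_jB$.*

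*Proof.* The assertion says that $y_iB\cap y_jB=y_iy_jB$. This is symmetric in $i$ and $j$, so assume $i<j$. Then $y_i$ is nonzero in the domain $A_j/y_jA_j$. The claim follows because $B$ is a free left $A_j$-module. ∎

Part (a) of the next lemma is a quantum counterpart of a theorem of Liu, Lu and Mi on Poisson CGL extensions [LLM].

**Lemma 4.2.** *Let $k\in\mathcal N$ and $j=p(k)$. There are $b_k\in L$ and $z_k\in K^*y^{b_k}$ with the following properties.*

* (a) *$b_k\in-\varepsilon_k+M_{k-1}$. Moreover $\chi(b_k,\varepsilon_j)=\lambda_k$, and $\chi(b_k,\varepsilon_i)=1$ for $i\ne j$.*
* (b) *$m(1+\lambda_k^{-1}z_k)\in y_jA$ for some product $m$ of elements $y_i$ with $i\ne j$.*
* (c) *$z_k$ is a wall of the chart $T[X_1^{\pm1},\dots,X_s^{\pm1}]$ of $A^{[s]}$, graded by $M\times\mathbb Z^s$.*

*The vectors $b_k$, $k\in\mathcal N$, form a basis of $L$.*

*Proof.* Let $T'$ be generated by the $y_i^{\pm1}$ with $i\ne j$. Let $O$ be generated by the $y_i$ with $i<k$ and $i\neq j$. Each $x_i$ equals $y_i$ or $y_{p(i)}^{-1}(y_i+d_i)$, and $p(i)\ne j$ when $i\ne k$. By induction, $A_{k-1}\subseteq T'[y_j]$, and its elements involve only $y_1,\dots,y_{k-1}$. Since $A_{k-1}\cap y_jA=y_jA_{k-1}$, it follows that
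$$O\cap y_jA=0.\tag{2}$$

Write $d_k=d+y_jd'$ with $d\in T'$ and $d'\in T'[y_j]$. Put
$$P=y_k+d=y_j(x_k-d').$$
Choose a monomial $m_0\in O$ that clears all negative exponents in $d$ and $d'$. Then $m_0P\in y_jA$. If $d$ were zero, Lemma 4.1 would give $1\in y_jA$. So $d\ne0$.

Let $i\le k$ with $i\ne j$, and define $\kappa\in K^*$ by $y_im_0y_k=\kappa m_0y_ky_i$. Then
$$y_im_0P-\kappa m_0Py_i=y_im_0d-\kappa m_0dy_i=y_ig\quad\text{for some } g\in O.$$
The left side lies in $y_jA$. By Lemma 4.1 and (2), $g=0$.

Now let $y^a$ be any monomial occurring in $d$, and put $b=a-\varepsilon_k$. We have just shown that $\chi(b,\varepsilon_i)=1$ for $i\le k$, $i\neq j$. Homogeneity of $y_k$ gives $b\in L$. By (1), $\chi(f_k,b)=\lambda_k$, so $\chi(b,\varepsilon_j)=\lambda_k$. For $i>k$, (1) gives $\chi(f_i,b)=1$. Since $p(i)\ne j$ whenever $p(i)$ is defined, induction gives $\chi(b,\varepsilon_i)=1$ for these $i$ too.

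The difference of two such vectors $b$ lies in $L$ and pairs trivially with $M$. If it were nonzero, (1) applied to its last nonzero coordinate would make some $\lambda_i$ a root of unity. So $d$ is a scalar multiple of a single monomial. Set $b_k=b$ and $z_k=\lambda_kdy_k^{-1}$. This proves (a). Part (b) holds with $m=m_0y_k$.

For (c), let $\ell$ be minus the exponent of $y_j$, and let $q=\lambda_k^{-1}$. Part (a) gives (W1) and shows that $z_k$ is central in $T'$. Put $w=(1+z_k)y_j^{-1}$. Then
$$x_k=y_j^{-1}(1+\lambda_k^{-1}z_k)y_k+d'=wy_k+d'.$$
So $\mathrm{pr}(x_k)=(1+z_k)y_j^{-1}y_k$.

By induction on $i$, every $x_i$ lies in the algebra $U$ generated by $T'$, $y_j$ and $w$. Both $y_j$ and $w$ normalize $T'$, and both $y_jw$ and $wy_j$ lie in $T'$. Hence $\mathrm{pr}(U)=wT'\subseteq(1+z_k)T$. This proves (W2) for $A$, and therefore for $A^{[s]}$.

Finally, $b_k\in-f_k+M_{k-1}$, so the $b_k$ are independent. Modulo their span, any element of $L$ is a combination of the $f_i$ with $i\notin\mathcal N$. This combination is zero, because the corresponding $\pi(f_i)$ are independent. ∎

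### The core

The following decomposition is modelled on the core of a symmetric CGL extension in [GY3].

Let $I$ consist of $p(\mathcal N)$ together with all indices at which some $b_k$ has a nonzero coordinate. Note that $\mathcal N\subseteq I$. Let $F=[1,N]\setminus I$ and $M_I=\sum_{i\in I}\mathbb Z\varepsilon_i$, so that $L\subseteq M_I$. Let $T_L\subseteq T_I$ be the spans of the monomials with exponents in $L$ and in $M_I$ respectively. Define
$$C=A\cap T_I,\qquad\Gamma_C=M_I/L.$$
Then $\Gamma_A=\Gamma_C\oplus\mathbb Z^F$ and $\operatorname{GKdim}C=|I|$.

For $i\in I$, all exponents occurring in $x_i$ lie in $f_i+L\subseteq M_I$. So $x_i\in C$.

For $i\in F$ we have $x_i=y_i$, and $\chi(\varepsilon_i,L)=1$ by Lemma 4.2. So $x_ia=\psi_i(\deg a)ax_i$ for homogeneous $a$, where $\psi_i$ is a character of $\Gamma_A$.

Reordering PBW monomials now gives $A=\bigoplus_{a\in\mathbb N^F}Cx^a$, with $C$ generated by the $x_i$, $i\in I$. Thus **every $x_i$ with $i\in F$ splits off**, and
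$$A\simeq C^{[|F|]}\tag{3}$$
by a twist that leaves $C$ unchanged.

For every $i\in I$ there are a nonzero $r_i\in T_L$ and a product $m$ of elements $y_l$, $l\ne i$, with $mr_i\in y_iA$. If $i\in p(\mathcal N)$, this is Lemma 4.2(b). Otherwise take $r_i=z_k^{\pm1}$, with $k$ and the sign chosen so that $y_i$ has positive exponent. Lemma 4.1 then gives, for $B=A^{[s]}$,
$$B\cap r_iB\subseteq y_iB\qquad(i\in I).\tag{4}$$

## 5. Rigidity of the core

**Proposition 5.1.** *Let $B$ be obtained from $A^{[s]}$ by finitely many successive twists, so that it has the same underlying vector space.*

1. *$C$ is a subalgebra of $B$. Its product is that of $C^e$ for some bicharacter $e$ on $\Gamma_C$.*
2. *For every $\Gamma$-grading of $B$ there is a homomorphism $\theta:\Gamma_C\to\Gamma$ with $C_\gamma\subseteq B_{(\theta\gamma)}$ for all $\gamma$.*
3. *If $B=R[Y_1,\dots,Y_t]$ is a polynomial ring over a subalgebra $R$, then $C\subseteq R$.*
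4. *If $R$ is a subalgebra with $C\subseteq R\subseteq B$ and $\operatorname{GKdim}R\le|I|$, then $R=C$.*

*Proof.* Call $B$ *good* if it is a right Ore domain satisfying statement 1 and the two further conditions below. In them, the localization $T_I^e$ of $C^e$ is regarded as a subring of $\operatorname{Fract}B$.

* $B$ has a chart in which all the $z_k$ are walls.
* The inclusions (4) hold in $B$.

By Section 4, $A^{[s]}$ is good.

*Statements 1 and 2.* Let $B$ be good, and give it any $\Gamma$-grading. By Proposition 3.4, all $z_k$ lie in $\widetilde B_{(0)}$. The $z_k^{\pm1}$ generate $T_L$, so $r_i\in\widetilde B_{(0)}$.

Hence $B\cap r_iB$ is a nonzero graded right ideal. By (4), it contains a nonzero homogeneous element of the form $y_ib$. In a domain graded by an orderable group, the factors of a nonzero homogeneous element are homogeneous. So each $y_i$ with $i\in I$ is homogeneous.

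The resulting degree map $M_I\to\Gamma$ kills each $b_k$, so it factors through a homomorphism $\theta:\Gamma_C\to\Gamma$. This proves statement 2 for $B$.

Now consider a twist $B^c$. It replaces $T_I^e$ and $C^e$ by $T_I^{e'}$ and $C^{e'}$, where $e'=e\cdot\big(c\circ(\theta\times\theta)\big)$. The subspaces $r_iB$ and $y_iB$ of $\widetilde B$ are unchanged, since $r_i$ and $y_i$ are homogeneous. The walls persist by Proposition 3.4. So $B^c$ is good. By induction, statements 1 and 2 hold throughout the chain.

*Statement 3.* Grade $B$ by the degrees in the $Y_l$. Then $R$ is a right Ore domain and $\widetilde B_{(0)}=\operatorname{Fract}R$. So $R\cap r_iR\ne0$. By (4), $y_i$ is a factor of a nonzero element of $R$, and so $y_i\in R$. Thus $\theta=0$ and $C\subseteq R$.

*Statement 4.* The algebra $A^{[s]}$ is an $\mathbb N$-graded domain with degree-zero part $C$. If $r\in R\setminus C$, the sum $\sum_nCr^n$ is therefore direct. This forces $\operatorname{GKdim}R\ge|I|+1$. So the statement holds at the start of the chain.

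Suppose it holds for $B$, and let $C\subseteq R\subseteq B^c$ with $\operatorname{GKdim}R\le|I|$. Order the grading group, and let $\mathrm{lt}\,R$ be the span of the leading terms of elements of $R$. This is a graded subalgebra of both $B^c$ and $B$, with the same GK dimension in each. It contains $C$ by statement 2.

For a finite-dimensional subspace $V\subseteq R$ we have $(\mathrm{lt}\,V)^n\subseteq\mathrm{lt}(V^n)$ and $\dim\mathrm{lt}(V^n)=\dim V^n$. Hence $\operatorname{GKdim}\mathrm{lt}\,R\le|I|$, and so $\mathrm{lt}\,R=C$. Subtracting leading terms one at a time gives $R=C$. ∎

Any chain witnessing $\sim$ gives a linear bijection $\Phi$ between its two ends. Transporting structure along the isomorphisms in the chain puts us in the setting of Proposition 5.1.

**Proof of Theorem A for (N).** Let $\Phi:A^{[s]}\to B^{[t]}$ come from a chain. Let $C'$ and $F'$ be the core data of the CGL extension $B$.

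By (3), one further twist turns $B^{[t]}$ into a polynomial ring over $C'$. Proposition 5.1(3) therefore gives $\Phi(C)\subseteq C'$. The reversed chain gives $\Phi^{-1}(C')\subseteq C$. By Proposition 5.1(1), $\Phi$ restricts to an isomorphism $C^e\to C'$.

Proposition 5.1(2), applied in both directions, gives homomorphisms between $\Gamma_C$ and $\Gamma_{C'}$ compatible with $\Phi$. They are mutually inverse, because the supports of the gradings generate these groups. Thus $C\simeq C'$.

Comparing GK dimensions gives $|F|+s=|F'|+t$. Therefore
$$A^{[s-t]}\simeq C^{[|F|+s-t]}\simeq C'^{\,[|F'|]}\simeq B.\qquad∎$$

**Proof of Theorem B.** By [GY, Theorem 4.4], an algebra squeezed as $A$ is between a quantum affine space and its torus satisfies $\mathrm{tw}_{\Gamma_A}(A)=\langle\chi(L,M)\rangle$. The proof there also constructs a single twist whose AD-invariant is this group. By Lemma 4.2, the group equals $\langle\lambda_k:k\in\mathcal N\rangle$.

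Suppose $R^{[t]}\sim A^{[s]}$. By Proposition 5.1 and its proof, $R$ is a right Ore domain containing a copy of some $C^e$. So $\operatorname{Fract}R$ contains $T_I^e$. Since $z_k$ has $\Gamma_C$-degree zero, the relation $z_ky_{p(k)}=\lambda_ky_{p(k)}z_k$ holds there. Hence $\lambda_k\in\mathrm{AD}(R)$ for all $k\in\mathcal N$. ∎

**Proof of Theorem C.** (1) Here $F=\varnothing$ and $C=A$. Comparing GK dimensions gives $\operatorname{GKdim}R=N$. By Proposition 5.1(3) and (4), $\Phi(A)=R$. By Proposition 5.1(1), $R\cong A^e$. This applies in particular when $\Phi$ is an isomorphism.

(2) A generator $x_i$ that does not split off lies in $C$. So Proposition 5.1(2) shows that it is homogeneous for every grading. Apply this to the pullback of the standard grading along an automorphism $\phi$. It follows that $\phi(x_i)$ is homogeneous for the standard grading. If $\phi$ is unipotent, this forces $\phi(x_i)=x_i$. ∎

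**Proof of Corollary D.** We use the presentations in [GY, Examples 4.7 and 3.7]. Under our hypotheses both families are CGL extensions [GY, Examples 5.10 and 5.8].

If a generator split off, the algebra would have a grading in which that generator has degree one and all the others have degree zero. For quantized Weyl algebras this is ruled out by the relations
$$x_jy_j=1+q_jy_jx_j+\sum_{l<j}(q_l-1)y_lx_l,$$
where $x_j,y_j$ now denote the usual generators. For quantum matrices it is ruled out by the relations
$$X_{lm}X_{ij}=p_{li}p_{jm}X_{ij}X_{lm}+(\lambda-1)p_{li}X_{im}X_{lj}\qquad(l>i,\ m>j).$$
So no generator splits off in either family.

(1) The standard grading of $A_n^{\mathbf q,\mathbf p}$ is the $\mathbb Z^n$-grading with $\deg x_i=e_i=-\deg y_i$. After rescaling the $x_i$, a twist by $c$ fixes $\mathbf q$ and multiplies $p_{ij}$ by $c(e_i,e_j)c(e_j,e_i)^{-1}$. So the standard twists are exactly the algebras $A_n^{\mathbf q,\mathbf p''}$, with $\mathbf p''$ arbitrary.

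By Theorem A and the equality $|F|+s=|F'|+t$, the two polynomial extensions are equivalent if and only if $s=t$ and $A_{n'}^{\mathbf q',\mathbf p'}\cong A_n^{\mathbf q,\mathbf p''}$ for some $\mathbf p''$.

Goodearl and Hartwig [GH] prove that, when no $q_i$ or $q_i'$ is a root of unity, such an isomorphism forces $n=n'$ and $q_i'=q_i^{\pm1}$ for all $i$. They also show that every choice of signs is realized by an isomorphism, for a suitable matrix $\mathbf p'$. Since the matrix can be changed freely by twisting, part 1 follows.

(2) Strong cancellation is Theorem C(1). Let $\phi$ be an automorphism. By the proof of Theorem C(2), each $\phi^{\pm1}(X_{ij})$ is homogeneous for the standard grading, hence for the usual $\mathbb N$-grading. It is not a scalar, so its degree is positive. Thus $\phi$ preserves $A_+$ and $A_+^2$. Since $X_{ij}\notin A_+^2$, the element $\phi(X_{ij})$ has degree one. ∎
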